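\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Lower bounds for the hypergraph Erd\H os--Rogers function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H os--Rogers function $f^{(3)}_{s,t}(N)$ is the size of the largest $K_s$-free set that must appear in a $K_t$-free 3-graph on $N$ vertices. It is known to be $O(\log N/\log\log N)$, whereas the known lower bounds are powers of $\log N$ that deteriorate as $t$ grows. We show that the correct exponent of $\log N$ is 1, for all $3\le s<t$, among 3-graphs whose edges are determined by an arbitrary labelling of the pairs with polylogarithmically many labels. For independent random labels, from a set of any size, we obtain the exact order $\log N/\log\log N$. Both classes contain the best known constructions. For arbitrary hypergraphs and $t=s+1$, we raise the exponent in the lower bound of Conlon, Fox and Sudakov from $1/3$ to $1/2$. The general problem remains open.
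\end{abstract}

\section{Introduction}

Colour some of the triples of an $N$-element set red, in such a way that no five points have all their triples red. How many points can we then choose so that no four of them have all their triples red?

This is a case of a problem that goes back to Erd\H os and Rogers. For a $k$-graph $H$, let $\alpha_s(H)$ be the size of the largest set of vertices that contains no complete $k$-graph $K_s$ on $s$ vertices. For $k\le s<t$, let $f^{(k)}_{s,t}(N)$ be the minimum of $\alpha_s(H)$ over all $K_t$-free $k$-graphs $H$ with $N$ vertices.

For graphs, much is now understood. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} found the order of $f^{(2)}_{s,s+1}$, and Brada\v c, Janzer and Sarkar \cite{BJS} showed that the exponent in Sudakov's lower bound \cite{Sud} is asymptotically correct as $t\to\infty$. Gowers and Janzer \cite{GJ} proved that the exponent drops below $1/2$ as soon as $t\ge s+2$, and raised the question of its true value. That question is still open: for instance, we know only that $N^{5/12-o(1)}\le f^{(2)}_{3,5}(N)\le N^{3/7+o(1)}$ \cite{Sud,JS}.

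For hypergraphs the gaps are much wider. Write $\log_{(i)}$ for the $i$-fold iterated logarithm. Dudek and Mubayi \cite{DM} showed that $f^{(k)}_{s,s+1}(N)=\Omega((\log_{(k-2)}N)^{1/4})$ and that $f^{(3)}_{s,s+1}(N)=O(\log N)$. Conlon, Fox and Sudakov \cite{CFS14} replaced $1/4$ by $1/3-o(1)$. Recently Lin and Niu \cite{LN} proved that, for all fixed $3\le s<t$,
\begin{equation}\label{upper}
f^{(3)}_{s,t}(N)\le f^{(3)}_{s,s+1}(N)=O\Big(\frac{\log N}{\log\log N}\Big).
\end{equation}
When $s=3$ we are asking for an independent set, and the problem is that of the off-diagonal Ramsey number $r_3(t,n)$. Here Conlon, Fox and Sudakov \cite{CFS10} showed that, for fixed $t\ge4$,
\begin{equation}\label{ramsey}
2^{\Omega(n\log n)}\le r_3(t,n)\le 2^{O(n^{t-2}\log n)}.
\end{equation}
So for 3-graphs the problem of finding the exponent takes the following form.

\begin{question}
Is it true that $f^{(3)}_{s,t}(N)=(\log N)^{1-o(1)}$ for all $3\le s<t$?
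\end{question}

The constructions behind (\ref{upper}) and (\ref{ramsey}) have a common shape. Let $\Omega$ be a finite set of \emph{labels}, let $P\subset\Omega^3$ be a \emph{palette}, and let $\phi$ assign a label to each pair from $[N]$. Declare $x<y<z$ to be an edge if
\[
\big(\phi(xy),\phi(xz),\phi(yz)\big)\in P.
\]
Borrowing a term from \cite{CFGHMSV}, we call the resulting 3-graph a \emph{pair construction} with $|\Omega|$ labels. The tournament construction of Erd\H os and Hajnal \cite{EH} is of this kind, and so are the 3-uniform constructions for these problems in \cite{CFS10,DM,FH,LN,MP}. All of them use independent random labels. Stepping up from graphs also gives a pair construction, with $\log_2N$ labels that are far from random.

\subsection{Our results}

Our main result answers the question for pair constructions with $\exp((\log N)^{o(1)})$ labels. Nothing is assumed about the labelling or the palette.

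\begin{theorem}\label{pair}
Let $t\ge4$, $q\ge2$ and $n=2^h\ge4$. Every $K_t$-free pair construction with $q$ labels and at least $q^{9nh^{2t-4}}$ vertices has an independent set of size $n$.
\end{theorem}

Thus $t$ appears in the exponent of $\log n$, whereas in (\ref{ramsey}) it appears in the exponent of $n$. The 3-graph with which Lin and Niu prove (\ref{upper}) is a pair construction with fewer than $\log N$ labels, so we obtain the following consequence.

\begin{corollary}\label{cor}
Fix $3\le s<t$ and $K\ge1$. The minimum of $\alpha_s(H)$ over all $K_t$-free pair constructions $H$ with $N$ vertices and at most $(\log N)^K$ labels lies between
\[
\Omega\Big(\frac{\log N}{(\log\log N)^{2t-3}}\Big)\qquad\text{and}\qquad O\Big(\frac{\log N}{\log\log N}\Big).
\]
\end{corollary}

One might hope to escape Theorem \ref{pair} by using many more labels. Indeed, the factor $\log\log N$ in (\ref{upper}) was won by letting the number of labels grow. If the labels are random, however, then nothing more can be gained. Given a probability measure $\mu$ on $\Omega$, let $H(N,\mu,P)$ be the pair construction whose labels are chosen independently according to $\mu$.

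\begin{theorem}\label{random}
For every $t\ge4$ there is a constant $C=C(t)$ with the following property. For any $\Omega$, $\mu$ and $P$, any $n\ge2$ and any $N\ge n^{Cn}$, with probability at least $1-2^{-\lfloor\sqrt N\rfloor}$ the 3-graph $H(N,\mu,P)$ contains a $K_t$ or an independent set of size $n$.
\end{theorem}

It follows that (\ref{upper}) and the lower bound in (\ref{ramsey}) are optimal for this method, up to the implied constants, for every $s$ and $t$.

We have not been able to answer the question for arbitrary 3-graphs, and we do not improve the bounds for graphs. For arbitrary hypergraphs we can prove the following.

\begin{theorem}\label{general}
For fixed $3\le k\le s<t$,
\[
f^{(k)}_{s,t}(N)=\Omega\bigg(\Big(\frac{\log_{(k-2)}N}{\log_{(k-1)}N}\Big)^{1/(t-s+1)}\bigg).
\]
In particular, $f^{(k)}_{s,s+1}(N)\ge(\log_{(k-2)}N)^{1/2-o(1)}$.
\end{theorem}

This is the easiest of the three theorems. Its proof is the on-line argument of \cite{CFS10}, which already covers the case $s=k$, together with the observation that certain pairs never need to be examined. A closely related estimate, for stars, was given by Fox and He \cite{FH}.

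\subsection{An overview of the argument}

In a pair construction it is easy to find a sequence $v_1<v_2<\dots$ in which each $v_i$ is joined to all later vertices by a single label $c_i$. For $i<j<l$, whether $v_iv_jv_l$ is an edge then depends only on $i$ and $j$, so we can apply Ramsey's theorem for graphs. This is the method of Erd\H os and Rado \cite{ER}. It needs $n$ mutually compatible labels, and that is the source of the exponent $n^{t-2}$.

Suppose instead that we arrange $n=2^h$ vertices as the leaves of a balanced binary tree, with the label of a pair depending only on the node at which it splits. Then each label has to be compatible only with the fewer than $h$ labels above it. The difficulty is that both children of every node must be good. We cannot build a much deeper tree first and then select from it, since a random labelling contains no such tree with more than $O(\log N)$ leaves.

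We get round this by following failure rather than success. If a set $U$ contains no suitable independent set of size $2^j$, then on one side of a node there is a large subset of $U$ that contains no suitable set of size $2^{j-1}$, where one more vertex has to be respected. Statements of this kind are inherited by subsets, so we can accumulate many of them along a single decreasing sequence of sets. Within $h^{t-2}$ steps they lead either to a $K_t$ or to the absurd conclusion that there is no suitable set of size 1. The nodes are supplied by dependent random choice (see \cite{FS}), which Sudakov \cite{Sud} also used for the graph problem.

For Theorem \ref{random} we cannot afford to fix a label, since every label may be extremely unlikely. We give each node a \emph{set} of labels instead. The main point is that a palette that produces few copies of $K_t$ is sparse on some product $A\times A\times B$ of polynomial measure. It matters that the first two factors are equal, since this allows us to treat all the pairs that split at a given node in the same way.

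\medskip

In Section \ref{secgeneral} we prove Theorem \ref{general}. In Section \ref{secmain} we deduce Theorems \ref{pair} and \ref{random} from two lemmas, whose proofs are given in Section \ref{secaux}. Logarithms are natural unless a base is shown.

\section{The proof of Theorem \ref{general}}\label{secgeneral}

We begin with $k=3$. Let $j=t-s$ and $m\ge2$, and let $H$ be a $K_t$-free 3-graph with $N\ge(8m)^{jm^{j+1}}$ vertices. It is enough to show that $\alpha_s(H)\ge m$, so suppose that this is false.

We maintain a set $U$, initially $V(H)$, and a rooted tree whose non-root nodes are vertices of $H$. To \emph{test} a pair $uv$ is to do the following. If at least $|U|/m$ vertices $z\in U$ form an edge with $uv$, then call $uv$ red and replace $U$ by the set of these $z$. Otherwise, call $uv$ blue and delete these $z$ from $U$.

To insert a vertex, remove any $v$ from $U$ and start at the root. If the current node has depth less than $j$, test $v$ against its children one at a time, and move to the first child that gives a red pair. If there is no such child, or if the current node has depth $j$, make $v$ a new child of the current node.

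The children of a node of depth less than $j$ are pairwise blue, so they form an independent set in $H$. Now let $u_1,\dots,u_j$ be the path from a child of the root to a node of depth $j$, and let $X$ be the set of children of $u_j$. Consider a triple in $\{u_1,\dots,u_j\}\cup X$ that is not contained in $X$. The first of its vertices to be inserted is some $u_i$, and the second is a descendant of $u_i$, so these two form a red pair. The third vertex was in $U$ after that pair was tested, so the triple is an edge. A $K_s$ in $X$ would therefore extend to a $K_t$. Thus $X$ is $K_s$-free, even though none of its pairs has been tested.

It follows that every node has at most $m-1$ children. As the depth is at most $j+1$, fewer than $m^{j+1}$ vertices can be inserted. On the other hand, an insertion involves at most $j$ red tests and at most $jm$ blue ones. If $|U|\ge2$, it therefore multiplies $|U|$ by at least
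\[
\tfrac12m^{-j}(1-1/m)^{jm}\ge(8m)^{-j}.
\]
So we can make $m^{j+1}$ insertions, which is a contradiction.

For $k\ge4$ we use the lemma of Erd\H os and Rado \cite{ER}. It states that every $k$-graph on $N$ vertices contains a sequence $v_1,\dots,v_M,z$ with $M=\Omega((\log N)^{1/(k-1)})$ such that whether $k$ terms of the sequence form an edge depends only on the first $k-1$ of them. If the $k$-graph is $K_t$-free, then the link of $z$ on $\{v_1,\dots,v_M\}$ is a $K_{t-1}$-free $(k-1)$-graph. Moreover, a set that is $K_{s-1}$-free in this link is $K_s$-free in the $k$-graph. Hence $f^{(k)}_{s,t}(N)\ge f^{(k-1)}_{s-1,t-1}(M)$, and the theorem follows by induction on $k$. \qed

\section{The proofs of Theorems \ref{pair} and \ref{random}}\label{secmain}

\subsection{Arbitrary labels}

Let $H$ be a pair construction on $[N]$ as in Theorem \ref{pair}, with labelling $\phi$ and palette $P$. Set
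\[
\lambda=\sqrt{n\log N\log q}.
\]
The assumption that $\log N\ge9nh^{2t-4}\log q$ gives
\begin{equation}\label{lambda}
3\lambda h^{t-2}\le\log N\qquad\text{and}\qquad\lambda\ge\max\{\log q,\log6\}.
\end{equation}

\begin{definition}\label{sees}
A vertex $v$ \emph{sees} a set $U$ with label $a$ if $\phi(vu)=a$ for all $u\in U$, and $v$ is either smaller than every element of $U$ or larger than every element of $U$. A label $c$ is \emph{dangerous} for $v$ if $(a,a,c)\in P$ in the first case, and if $(c,a,a)\in P$ in the second.
\end{definition}

If $v$ sees $U$ and $x,y\in U$, then $vxy$ is an edge exactly when $\phi(xy)$ is dangerous for $v$. Replacing $U$ by a nonempty subset does not change which labels are dangerous.

\begin{definition}\label{blocked}
Let $W$ and $U$ be disjoint sets of vertices. A set $I\subset U$ is \emph{$W$-good} if it is independent and no edge has one vertex in $W$ and two in $I$. The triple $(W,U,j)$ is \emph{blocked} if $U$ contains no $W$-good set of size $2^j$.
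\end{definition}

A blocked triple stays blocked when $U$ is replaced by a subset. Also, $(W,U,0)$ is never blocked when $U$ is nonempty. Our first lemma lets us lower $j$ at the cost of adding just one vertex to $W$.

\begin{lemma}\label{step}
For every $U\subset[N]$ with $|U|\ge e^{3\lambda}$ there is a label $c=c(U)$ with the following property. Suppose that every vertex of $W$ sees $U$, that $c$ is dangerous for no vertex of $W$, and that $(W,U,j)$ is blocked, where $1\le j\le h$. Then there exist $v\in U$ and $U'\subset U$ such that $|U'|\ge e^{-3\lambda}|U|$, the vertex $v$ sees $U'$ with label $c$, and $(W\cup\{v\},U',j-1)$ is blocked.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{pair}]
Suppose that $H$ has no independent set of size $n$, so that $(\emptyset,U,h)$ is blocked for every $U$. We maintain a nonempty set $U$ and a rooted tree whose non-root nodes are vertices of $H$. Each non-root node $v$ has a label $c_v$. Writing $W(u)$ for the set of children of a node $u$, we require the following.
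\begin{enumerate}
\item[(i)] Each non-root node $v$ sees, with label $c_v$, the set formed by $U$ and all the vertices inserted after $v$.
\item[(ii)] If $u$ is a proper ancestor of $v$ other than the root, then $c_v$ is dangerous for $u$.
\item[(iii)] For every node $u$, we have $|W(u)|\le h-1$, and $(W(u),U,h-|W(u)|)$ is blocked.
\end{enumerate}
These hold at the start, when $U=[N]$ and the tree consists of the root alone.

Suppose that $|U|\ge e^{3\lambda}$, and let $c=c(U)$. Start at the root and, for as long as possible, move to a child for which $c$ is dangerous. We stop at a node $u$ such that $c$ is dangerous for no vertex of $W(u)$. Apply Lemma \ref{step} with $W=W(u)$ and $j=h-|W(u)|$. Make the resulting vertex $v$ a child of $u$, set $c_v=c$, and replace $U$ by $U'$.

Conditions (i) and (ii) clearly still hold. The triple in (iii) is blocked for $u$ by the lemma, for $v$ by our initial assumption, and for the other nodes because $U'\subset U$. Since $U'$ is nonempty, a blocked triple cannot have last entry 0, so $u$ still has at most $h-1$ children.

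By (\ref{lambda}), we can insert $h^{t-2}$ vertices in this way. After doing so, let $u_1,\dots,u_d$ be a path that descends from a child of the root, and let $u_{d+1}$ be any element of $U$. If $i<j<l\le d+1$, then $\phi(u_ju_l)=c_{u_j}$ by (i), and this label is dangerous for $u_i$ by (ii). Thus $u_iu_ju_l$ is an edge. Since $H$ is $K_t$-free, it follows that $d\le t-2$. But then the number of non-root nodes is at most
\[
\sum_{d=1}^{t-2}(h-1)^d<h^{t-2},
\]
which is a contradiction.
\end{proof}

\subsection{Random labels}

Fix $\Omega$, $\mu$ and $P$. By a random element of a set $S\subset\Omega$ of positive measure we mean one chosen according to $\mu$ conditioned on $S$. Let $\kappa(S)$ be the probability that, when the pairs from $[t]$ are labelled with independent random elements of $S$, every triple is an edge. Note that
\begin{equation}\label{kappa}
\kappa(S)\le\kappa(\Omega)\,\mu(S)^{-\binom t2}.
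\end{equation}
For a set $A$ of positive measure and a label $b$, define
\[
d(A,A,b)=\mathbb P[(a,a',b)\in P]\qquad\text{and}\qquad d(b,A,A)=\mathbb P[(b,a,a')\in P],
\]
where $a$ and $a'$ are independent random elements of $A$. Let $D=3t^4$.

\begin{lemma}\label{sparse}
Let $0<\rho\le1/2$ and suppose that $\kappa(S)<\rho^D$. Then there are sets $A,B\subset S$, each of measure at least $\rho^D\mu(S)$, such that $d(A,A,b)\le\rho$ for every $b\in B$. The same is true with $d(b,A,A)$ in place of $d(A,A,b)$.
\end{lemma}

We shall need both conclusions for the same set $A$.

\begin{corollary}\label{twosided}
Let $0<\rho\le1/2$ and $\eta=\rho^{2D(D+1)}$. Suppose that $\kappa(S')<\eta$ for every $S'\subset S$ with $\mu(S')\ge\eta\mu(S)$. Then there are sets $A,B_0,B_1\subset S$, each of measure at least $\eta\mu(S)$, such that $d(b,A,A)\le\rho$ for all $b\in B_0$ and $d(A,A,b)\le\rho$ for all $b\in B_1$.
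\end{corollary}

\begin{proof}
Apply the first part of Lemma \ref{sparse} to $S$, with $\rho^{2D+1}$ in place of $\rho$, to obtain sets $A'$ and $B_1$. Then apply the second part to $A'$, with parameter $\rho$, to obtain $A,B_0\subset A'$. All the measures are as required, and for $b\in B_1$ we have $d(A,A,b)\le\rho^{-2D}d(A',A',b)\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Let $m=2^h$ be the least power of 2 with $m\ge n$. Let $\rho=m^{-3}$, let $\eta=\rho^{2D(D+1)}$, and let
\[
N_0=\max\big\{2m^2\eta^{-2m},\ t\eta^{-1-h\binom t2}\big\}.
\]
We can choose $C=C(t)$ so that $N_0^2\le n^{Cn}$. Then $[N]$ contains $\lfloor\sqrt N\rfloor$ disjoint intervals of length $N_0$, and the 3-graphs induced on them are independent. So it suffices to show that $H(N_0,\mu,P)$ contains a $K_t$ or an independent set of size $m$ with probability at least $1/2$.

If $\kappa(\Omega)\ge\eta^{1+h\binom t2}$, then we see this by looking at $\eta^{-1-h\binom t2}$ disjoint sets of $t$ vertices. Otherwise, (\ref{kappa}) shows that $\kappa(S)<\eta$ whenever $\mu(S)\ge\eta^h$, and we assume this from now on.

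We define sets of labels indexed by binary strings. Let $S_\emptyset=\Omega$. Given a string $\sigma$ of length less than $h$ and a set $S_\sigma$ of measure at least $\eta^{|\sigma|}$, apply Corollary \ref{twosided} to $S_\sigma$, and rename the sets $A$, $B_0$ and $B_1$ as $A_\sigma$, $S_{\sigma0}$ and $S_{\sigma1}$. All three have measure at least $\eta^{|\sigma|+1}$.

Identify $[m]$ with $\{0,1\}^h$ in lexicographic order, and write $u\wedge v$ for the longest common prefix of $u$ and $v$. For a fixed $v$, there are $m/2^i$ strings $u$ with $|u\wedge v|=i-1$. Therefore
\begin{equation}\label{cost}
\prod_{u<v}\mu(A_{u\wedge v})\ge\prod_{i=1}^h\eta^{im/2^i}\ge\eta^{2m}.
\end{equation}

Take intervals $I_1<\dots<I_m$ in $[N_0]$, each of length $2m\eta^{-2m}$. For $v=1,\dots,m$ in turn, let $x_v$ be the first vertex of $I_v$ such that $\phi(x_ux_v)\in A_{u\wedge v}$ for all $u<v$. The labels examined at this step have not been examined before. So the probability that the step fails does not depend on the earlier steps, and by (\ref{cost}) it is at most $e^{-2m}$. Hence the whole process succeeds with probability at least $1-me^{-2m}\ge2/3$. Conditional on success, the labels $\phi(x_ux_v)$ are independent random elements of the sets $A_{u\wedge v}$.

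Now let $u<v<w$, and let $\sigma$ be their longest common prefix. If $v$ begins with $\sigma1$, then $\phi(x_ux_v)$ and $\phi(x_ux_w)$ are random elements of $A_\sigma$, while $\phi(x_vx_w)$ lies in $S_{\sigma1}$. If $v$ begins with $\sigma0$, then $\phi(x_ux_w)$ and $\phi(x_vx_w)$ are random elements of $A_\sigma$, while $\phi(x_ux_v)$ lies in $S_{\sigma0}$. In either case $x_ux_vx_w$ is an edge with conditional probability at most $\rho$. Since $\rho\binom m3\le1/6$, we obtain an independent set of size $m$ with probability at least $\frac23\cdot\frac56>\frac12$.
\end{proof}

\section{The proofs of the auxiliary lemmas}\label{secaux}

\subsection{The proof of Lemma \ref{step}}

Split $U$ into an initial segment $L$ and a final segment $R$, each of size at least $|U|/3$. Let $c$ be the most common label on the pairs between $L$ and $R$. These pairs of label $c$ form a bipartite graph of density at least $1/q$, and all neighbourhoods below refer to this graph.

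We first carry out a standard dependent random choice. Let $T=\lceil\lambda/\log q\rceil$, so that $q^T\le e^{2\lambda}$ by (\ref{lambda}). Choose $w_1,\dots,w_T\in R$ independently and uniformly at random, and let $L_0$ be their common neighbourhood. By convexity,
\[
\mathbb E|L_0|\ge q^{-T}|L|\ge e^{-2\lambda}|L|.
\]
Call a nonempty set $X\subset L$ \emph{bad} if $|X|\le n/2$ and $X$ has fewer than $e^{-\lambda}|R|$ common neighbours. There are at most $N^{n/2}$ bad sets, and each lies in $L_0$ with probability at most $e^{-\lambda T}\le N^{-n}$. So the expected number of bad subsets of $L_0$ is at most 1. Fix a choice for which $|L_0|$ minus this number is at least its expectation, and delete a vertex from each bad subset. This leaves a set $L'$ with no bad subsets and with
\[
|L'|\ge\tfrac13e^{-2\lambda}|U|-1\ge e^{-3\lambda}|U|,
\]
where we used that $e^\lambda\ge6$ and $|U|\ge e^{3\lambda}$. The vertex $w=w_1$ sees $L'$ with label $c$.

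Now let $W$ and $j$ be as in the lemma. If $(W\cup\{w\},L',j-1)$ is blocked, then we take $v=w$ and $U'=L'$. Otherwise there is a $(W\cup\{w\})$-good set $X\subset L'$ of size $2^{j-1}$. Let $R'$ be its common neighbourhood, and pick any $x\in X$. Since $X$ is not bad, $|R'|\ge e^{-\lambda}|R|\ge e^{-3\lambda}|U|$. Also, $x$ sees $R'$ with label $c$. So it remains to show that $(W\cup\{x\},R',j-1)$ is blocked.

Suppose that $Y\subset R'$ is a $(W\cup\{x\})$-good set of size $2^{j-1}$. We claim that $X\cup Y$ is $W$-good. As $X$ and $Y$ are both $W$-good, there are only three kinds of triple to check.
\begin{itemize}
\item If $x',x''\in X$ and $y\in Y$, then $x'x''y$ has the same labels, in the same order, as $x'x''w$, which is not an edge.
\item If $x'\in X$ and $y,y'\in Y$, then $x'yy'$ has the same labels, in the same order, as $xyy'$, which is not an edge.
\item If $u\in W$, $x'\in X$ and $y\in Y$, then $\phi(x'y)=c$, which is not dangerous for $u$. So $ux'y$ is not an edge.
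\end{itemize}
Thus $U$ contains a $W$-good set of size $2^j$, contrary to hypothesis. \qed

\begin{remark}
The second of these checks is the main obstacle to extending the proof to arbitrary 3-graphs. In general a single vertex $x$ cannot represent the whole of $X$. If we added all of $X$ to $W$ instead, then a node of the tree could have about $n$ children rather than $\log_2n$.
\end{remark}

\subsection{The proof of Lemma \ref{sparse}}

Reversing the order of the vertices exchanges the first and third coordinates of $P$ and does not change $\kappa$, so it is enough to prove the first statement. By conditioning we may assume that $S=\Omega$.

Suppose that there are no suitable sets, and let $\theta=\rho^3$. If $\mu(A)\ge\rho^D$, then the labels $b$ with $d(A,A,b)\le\rho$ have total measure less than $\rho^D$. So whenever $A$ and $B$ have measure at least $2\rho^D$, the density of $P$ in $A\times A\times B$ is at least $\rho/2\ge2\theta$. This has the following consequence.

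\begin{enumerate}
\item[$(\star)$] Let $\mu(A),\mu(B)\ge2\rho^D$, and let $a\in A$ and $b\in B$ be independent and random. Then with probability at least $\theta$, the set $\{a'\in A:(a,a',b)\in P\}$ has measure at least $\theta\mu(A)$.
\end{enumerate}

\noindent\emph{Claim.} Let $2\le r\le t$, and let $A_1,\dots,A_{r-1}$ be sets of measure at least $2\rho^D\theta^{-r^3}$. For $1\le i<j\le r$, label the pair $ij$ with a random element of $A_i$, all choices being independent. Then $[r]$ is a clique with probability at least $\theta^{r^4}$.

\medskip

\noindent\emph{Proof of Claim.} We use induction on $r$, the case $r=2$ being trivial. Let $r\ge3$, and let $a_j\in A_1$ be the label of the pair $1j$. We also introduce independent auxiliary random labels $b_j\in A_j$ for $2\le j\le r-1$. Let $E$ be the event that
\[
(a_j,a_l,b_j)\in P\qquad\text{for all }2\le j<l\le r.
\]

To estimate its probability, set $Q_2=A_1$ and $Q_{j+1}=\{a\in Q_j:(a_j,a,b_j)\in P\}$. Then $E$ holds if $a_l\in Q_l$ for every $l$. Reveal the pairs $(a_j,b_j)$ in order. If $\mu(Q_j)\ge\theta^{j-2}\mu(A_1)$, then we may apply $(\star)$ to $Q_j$ and $A_j$. So with probability at least $\theta^{j-2}\cdot\theta$ we have both $a_j\in Q_j$ and $\mu(Q_{j+1})\ge\theta^{j-1}\mu(A_1)$. If this happens for every $j\le r-1$, then $a_r\in Q_r$ with probability at least $\theta^{r-2}$. Writing $\delta=\theta^{\binom r2}$, we conclude that
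\[
\mathbb P[E]\ge\theta^{1+2+\dots+(r-2)}\,\theta^{r-2}=\theta^{\binom r2-1}\ge2\delta.
\]

Now fix $a_2,\dots,a_r$ instead, and for $2\le j\le r-1$ let
\[
A_j'=\{b\in A_j:(a_j,a_l,b)\in P\text{ for all }l>j\}\qquad\text{and}\qquad p_j=\mu(A_j')/\mu(A_j).
\]
The conditional probability of $E$ is $\prod_jp_j$. Therefore, with probability at least $\delta$, the labels $a_2,\dots,a_r$ are such that $\prod_jp_j\ge\delta$. Suppose that they are. The probability that the label of $jl$ lies in $A_j'$ for all $2\le j<l\le r$ is then
\[
\prod_jp_j^{r-j}\ge\delta^{r-2},
\]
and in that case every triple containing the vertex 1 is an edge. Conditional on this, the pairs $jl$ carry independent random elements of the sets $A_j'$. These sets have measure at least $2\delta\rho^D\theta^{-r^3}\ge2\rho^D\theta^{-(r-1)^3}$, so by induction $\{2,\dots,r\}$ is a clique with conditional probability at least $\theta^{(r-1)^4}$. Altogether, $[r]$ is a clique with probability at least $\delta^{r-1}\theta^{(r-1)^4}\ge\theta^{r^4}$. This proves the claim.

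\medskip

Since $2\rho^D\theta^{-t^3}\le1$, we may apply the claim with $r=t$ and every $A_i$ equal to $\Omega$. It gives $\kappa(\Omega)\ge\theta^{t^4}=\rho^D$, which is a contradiction. \qed

\end{document}
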